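# Resonant Breathers in the Sasa–Satsuma Equation: Spectral Conditions and Nonlinear Instability without Modulation Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine which plane waves of the Sasa–Satsuma (SS) equation amplify small localized perturbations, without restricting the perturbation to a Darboux family. Let $a$ be the amplitude, $b$ the carrier wavenumber and $\sigma$ the sign of the nonlinearity. If $b^2+2\sigma a^2<0$, every small perturbation stays small for all time. If $b^2+2\sigma a^2>0$, the $L^2$ norm of the intensity perturbation is unbounded for generic data, however small. This range contains every focusing background and the defocusing backgrounds with $b^2>2a^2$, including those whose modulation-instability gain vanishes identically. The cause is a 1:2 sideband resonance in which a wave packet emits a second harmonic without being depleted at leading order. In the focusing case, we also exhibit exact breathers that grow from arbitrarily small to order-one norm at zero gain.

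## I. Introduction

A superregular breather (SRB) starts as a weak localized disturbance of a continuous wave and separates into two quasi-Akhmediev breathers. Zakharov and Gelash introduced these solutions to describe the nonlinear stage of modulation instability (MI) [1]. The group-velocity difference of the pair was later related to the MI gain [2], and the construction was extended to the Manakov system [3,4]. Lin, Dong and Zhang recently treated the scalar [5] and coupled [6] SS equations. In the scalar case they obtain SRBs exactly where the gain is positive. Their exclusion of the other sectors concerns the paired construction and the normal modes, so it leaves open whether some other small perturbation can grow there.

Several works bear on this question. Resonant breathers, which split in two, are known for the Manakov [3] and SS [7] equations. Rational SS waves can emerge from the background at the edge of the MI region [8], and unstable sidebands can drive a stable harmonic [9]. Negative-energy internal modes can destabilize linearly stable standing waves [10]. Rigorous results include the instability of nonlinear Schrödinger breathers on a background [11] and the stability of SS breathers on zero background [12]. We know of no nonlinear stability classification of SS plane waves.

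The SS equation [13] is

$$q_t+q_{xxx}+6\sigma|q|^2q_x+3\sigma(|q|^2)_xq=0,\tag{1}$$

which is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. We fix $a>0$ and $b\in\mathbb R$, and write

$$g=\sigma a^2,\qquad q_0=ae^{i\theta},\qquad\theta=b\left(x+(b^2-6g)t\right),\qquad q=q_0v,\qquad v=1+u.$$

With $\|\cdot\|$ the $L^2(\mathbb R)$ norm, the perturbation is measured by

$$\rho=|v|^2-1,\qquad I(t)=\|\rho\|^2,\qquad D(t)^2=I(t)+\|v_x\|^2.$$

Since $I$ depends only on the intensity, no translation or phase modulation can remove its growth.

In this paper, we prove the following classification, stated precisely in Theorem 2.

| Background | MI gain [5] | Small localized perturbations |
|---|---|---|
| $\sigma=1,\ 4b^2>a^2$ | positive on a band | $I$ is generically unbounded |
| $\sigma=1,\ 4b^2\le a^2$ | zero | $I$ is generically unbounded |
| $\sigma=-1,\ b^2>2a^2$ | zero | $I$ is generically unbounded |
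| $\sigma=-1,\ b^2<2a^2$ | zero | $D(t)\le CD(0)$ for all $t$ |

We first recall the Darboux transformation (DT) and locate the resonance. We then analyze exact breathers that realize it, and finally treat general solutions.

## II. Spectral problem and Darboux transformation

For $\sigma=1$, Eq. (1) is the compatibility condition of $\Phi_x=\mathbf U\Phi$ and $\Phi_t=\mathbf V\Phi$, where $\sigma_3=\mathrm{diag}(1,-1,-1)$ and

$$\mathbf U=i\lambda(\sigma_3+\mathbf I)+\mathbf Q,\qquad \mathbf Q=i\begin{pmatrix}0&q^*&q\\q&0&0\\q^*&0&0\end{pmatrix},$$

$$\mathbf V=4i\lambda^3\sigma_3+4\lambda^2\mathbf Q+2i\lambda\sigma_3(\mathbf Q^2-\mathbf Q_x)+[\mathbf Q_x,\mathbf Q]+2\mathbf Q^3-\mathbf Q_{xx}.$$

Define

$$\mathbf M=\begin{pmatrix}2\lambda&a&a\\a&-b&0\\a&0&b\end{pmatrix},\qquad \mathbf K=\begin{pmatrix}-1&0&0\\0&0&1\\0&1&0\end{pmatrix}.$$

On the background $q_0$, up to an irrelevant scalar factor, the Lax pair is solved by $\Phi=\mathrm{diag}(1,e^{i\theta},e^{-i\theta})\Psi$ with

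$$\Psi=\sum_je^{i\Theta_j}\mathbf f_j,\qquad \mathbf M\mathbf f_j=\chi_j\mathbf f_j,\qquad\Theta_j=\chi_jx+(\chi_j^3-6a^2\chi_j)t.\tag{2}$$

We use the two-fold DT [5,14]. Let $\lambda$ lie off both axes, and set

$$(\lambda_1,\lambda_2)=(\lambda,-\lambda^*),\qquad \mathbf Y=(Y_1,Y_2)=(\Phi,\mathbf K\Phi^*),\qquad \mathbf G_{jk}=\frac{Y_j^\dagger Y_k}{\lambda_k-\lambda_j^*}.$$

Then $q=q_0-2(\mathbf Y\mathbf G^{-1}\mathbf Y^\dagger)_{21}$ solves Eq. (1). Writing $\Psi=(\psi_1,\psi_2,\psi_3)^T$ and inverting $\mathbf G$ gives

$$v=1-\frac{4i\,\mathrm{Im}\lambda}{a}\,\frac{\psi_2p^*-\psi_3^*p}{|\Psi|^2(1-|\zeta|^2)},\qquad p=\psi_1+\zeta\psi_1^*,\qquad \zeta=\frac{i\,\mathrm{Im}\lambda}{\lambda}\frac{\Psi^T\mathbf K\Psi}{|\Psi|^2}.\tag{3}$$

This solution is smooth because $|\zeta|\le|\mathrm{Im}\lambda|/|\lambda|<1$. It is unchanged when $\Psi$ is multiplied by a nonzero scalar.

## III. Spectral Analysis

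We now allow either sign of $\sigma$. Where $v\ne0$, write $v=e^z$ with $z=r+i\phi$. Equation (1) becomes

$$z_t+z_{xxx}+\tfrac32\left[(ib+z_x)^2\right]_x+(ib+z_x)^3+ib^3+6g\left[e^{2r}(ib+z_x+r_x)-ib\right]=0.$$

Put $k=\phi_x$ and $\mathbf w=(r,k)^T$. The real part and the differentiated imaginary part form a system

$$\mathbf w_t=\mathcal X(\mathbf w)=\sum_{m=0}^3\partial_x^mF_m(r,r_x,k),\tag{4}$$

with smooth functions $F_m$ that vanish at the origin. To second order it reads $\mathbf w_t+\partial_x\mathbf C(-i\partial_x)\mathbf w+\mathcal N(\mathbf w)=0$, where

$$\mathbf C(\omega)=(9g-3b^2-\omega^2)\mathbf I+3\mathbf B(\omega),\qquad \mathbf B(\omega)=\begin{pmatrix}g&-b\\b(4g-\omega^2)&-g\end{pmatrix},\tag{5}$$

$$\mathcal N=\begin{pmatrix}\left[\tfrac32(r_x^2-k^2)+12gr^2\right]_x-6br_xk\\[2pt] \left[3(r_xk)_x+3b(r_x^2-k^2)+12grk+12gbr^2\right]_x\end{pmatrix}.\tag{6}$$

We have $\mathbf B^2=n_0\mathbf I$, where $n_0(\omega)=g^2+b^2(\omega^2-4g)$. The MI gain is therefore $3|\omega|\sqrt{-n_0}$ where $n_0<0$, as found in Ref. [5]. It vanishes identically unless $\sigma=1$ and $4b^2>a^2$.

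Set

$$\kappa^2=b^2+2g,\qquad V_p=4g-b^2.$$

Then

$$\det\left(\mathbf C(\omega)-V_p\mathbf I\right)=(5g-2b^2-\omega^2)^2-9n_0=(\omega^2-\kappa^2)(\omega^2-4\kappa^2).\tag{7}$$

When $\kappa^2>0$ we take $\kappa>0$. The sidebands $\kappa$ and $2\kappa$ then share the phase velocity $V_p$, and no higher harmonic does. The corresponding eigenvalues and right and left eigenvectors of $\mathbf B(j\kappa)$ are

$$\begin{aligned}\beta_1&=b^2-g,&\mathbf e_1&=(b,\,2g-b^2)^T,&\mathbf l_1&=(b,\,-1),\\ \beta_2&=2b^2+g,&\mathbf e_2&=(1,\,-2b)^T,&\mathbf l_2&=(2b^2+2g,\,-b),\end{aligned}$$

with $\mathbf l_j\mathbf e_j=2\beta_j$. If $\beta_1\beta_2\ne0$, differentiating the dispersion relation gives the group velocities

$$V_1=6g+\frac{3g\kappa^2}{\beta_1},\qquad V_2=6g-3\kappa^2-\frac{6g\kappa^2}{\beta_2},\qquad V_1-V_2=\frac{3\kappa^4(2b^2-g)}{\beta_1\beta_2}.\tag{8}$$

For $\sigma=1$, the eigenvalues of $\mathbf M$ at $\lambda=0$ are $0$ and $\pm\kappa$. Their differences are the two resonant wavenumbers, so we look for breathers near $\lambda=0$.

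## IV. Exact Excitation of Resonant Breathers

Let $\sigma=1$, fix $\vartheta\in(0,\pi/2)$, and take $\lambda=\epsilon e^{i\vartheta}$. We keep all three terms of Eq. (2), with eigenvectors analytic in $\lambda$ and

$$\mathbf f_0(0)=(b,a,-a)^T,\qquad\mathbf f_\pm(0)=\tfrac12(2a,\ \pm\kappa-b,\ \pm\kappa+b)^T.$$

These three vectors are orthogonal and have length $\kappa$. The solution belongs to the resonant family of Refs. [3,7]. What is new is its behavior as $\epsilon\to0$.

**Theorem 1.** *Let $\sigma=1$ and $b^2\notin\{a^2/2,a^2\}$. For small $\epsilon>0$, either solution (3) or its reflection $v^*(-x,-t)$ satisfies, for every integer $s\ge0$,*

$$\limsup_{t\to-\infty}\left(I+\|v_x\|_{H^s}^2\right)\le C_s\epsilon,\qquad \limsup_{t\to+\infty}\left|I-\frac{8\kappa^3\vartheta}{a^2(2b^2+a^2)}\right|\le C\epsilon^{1/2}.\tag{9}$$

The theorem covers the whole zero-gain range $4b^2\le a^2$, including $b=0$.

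*Proof.* Second-order perturbation theory for $\mathbf M$ gives

$$\chi_0=\frac{2b^2}{\kappa^2}\lambda+O(\lambda^3),\qquad\chi_\pm=\pm\kappa+\frac{2a^2}{\kappa^2}\lambda\pm\nu\lambda^2+O(\lambda^3),\qquad\nu=\frac{2a^2\beta_2}{\kappa^5}.$$

Define real $y_1,y_2,\xi$ by $y_1=\mathrm{Im}[\Theta_0-\frac12(\Theta_++\Theta_-)]$ and $\xi+iy_2=\Theta_+-\Theta_-$. Substitution gives $y_j=\gamma_j(x-\tilde V_jt)$, where $\tilde V_j=V_j+O(\epsilon)$ and

$$\gamma_1=2\beta_1\kappa^{-2}\epsilon\sin\vartheta+O(\epsilon^2),\qquad\gamma_2=2\nu\epsilon^2\sin2\vartheta+O(\epsilon^3).$$

By hypothesis and Eq. (8), $\gamma_1(\tilde V_2-\tilde V_1)\ne0$. We treat the positive sign. For the negative sign the two time limits are exchanged, and we apply the symmetry $q\mapsto q^*(-x,-t)$.

*Pointwise bound.* By Eq. (3), $u/\epsilon$ is a smooth function of $\epsilon\in[0,\epsilon_0]$ and of the point $[e^{i\Theta_0}:e^{i\Theta_+}:e^{i\Theta_-}]$ in the compact space $\mathbb{CP}^2$. The derivative $\partial_x$ acts there as a smooth vector field that vanishes at the three coordinate points.

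At each coordinate point $v$ is a nonzero constant solution, so Eq. (A1) of the Appendix gives $b\rho=0$. Hence $\rho=0$ there, for $b=0$ by continuity in $b$. It follows that

$$|\rho|+|\partial_x^mv|\le C_m\epsilon\,d\qquad(m\ge1),\tag{10}$$

where $d$ is the ratio of the second largest of the $|e^{i\Theta_j}|$ to the largest.

These three moduli are proportional to $e^{-y_1}$, $e^{-y_2/2}$ and $e^{y_2/2}$. With $h=y_1+|y_2|/2$, we therefore have

$$d\le e^{-|h|}+\mathbf 1_{\{h>0\}}e^{-|y_2|}.$$

The function $h$ is monotone in $x$ with $|h_x|\ge|\gamma_1|/2$, so $\int e^{-2|h|}dx\le C/\epsilon$.

*The limit $t\to-\infty$.* At fixed $y_2$ we have $h\to-\infty$. By dominated convergence, the second term in the bound for $d$ tends to zero in $L^2$. Equation (10) now gives the first estimate in (9).

*The limit $t\to+\infty$.* Let $\hat v$ be solution (3) with the $\mathbf f_0$ term omitted, and let $\hat\rho=|\hat v|^2-1$. Where $h>0$, smoothness on $\mathbb{CP}^2$ gives $|\rho-\hat\rho|\le C\epsilon e^{-h}$. Where $h<0$, we use $|\rho|\le C\epsilon e^{h}$ and $|\hat\rho|\le C\epsilon e^{-|y_2|}$. Now $h\to+\infty$ at fixed $y_2$, so

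$$\limsup_{t\to+\infty}\|\rho-\hat\rho\|\le C\epsilon^{1/2}.$$

To compute $\hat\rho$, put $\Xi=(\xi+iy_2)/2$. For $\Psi=e^{i\Xi}\mathbf f_+(0)+e^{-i\Xi}\mathbf f_-(0)$ we find

$$\psi_1=2a\cos\Xi,\quad\psi_2+\psi_3=2i\kappa\sin\Xi,\quad|\Psi|^2=2\kappa^2\cosh y_2,\quad\zeta=-\frac{ie^{-i\vartheta}\sin\vartheta}{\cosh y_2}.$$

Equation (3) then yields

$$\hat\rho=\frac{4\epsilon\sin2\vartheta}{\kappa}\,\frac{\cos\vartheta\cosh y_2\sin\xi-\sin\vartheta\sinh y_2\cos\xi}{\cosh^2y_2-\sin^2\vartheta}+O(\epsilon^2e^{-|y_2|}).$$

The remainder decays because $\hat\rho$ vanishes at the coordinate points for every $\epsilon$, and its $L^2$ norm is $O(\epsilon)$.

The squared numerator of the second fraction has $\xi$-average $\frac12(\cosh^2y_2-\sin^2\vartheta)$. Since $\xi_x=2\kappa+O(\epsilon^2)$, one integration by parts shows that the oscillating part contributes $O(\epsilon^2)$ to $\|\hat\rho\|^2$. Therefore

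$$\|\hat\rho\|^2=\frac{8\epsilon^2\sin^22\vartheta}{\kappa^2\gamma_2}\int_{\mathbb R}\frac{dy}{\cosh^2y-\sin^2\vartheta}+O(\epsilon)=\frac{16\vartheta}{\kappa^2\nu}+O(\epsilon),$$

because the integral equals $4\vartheta/\sin2\vartheta$. Inserting $\nu$ completes the proof. ∎

Thus a breather of height $O(\epsilon)$ and width $O(\epsilon^{-1})$ emits a second-harmonic breather of comparable height and width of order $\epsilon^{-2}$. A single two-fold DT suffices. These solutions may carry a constant phase shift between $x=\pm\infty$. The next section is independent of Theorem 1 and treats perturbations that vanish at both ends.

## V. Spectral Mechanism and Excitation of General Perturbations

### A. Spectral condition for nonlinear growth

Fix an integer $s\ge3$. Each $u(0)\in H^s$ generates a unique solution on a maximal interval $[0,T_*)$, and $T_*=\infty$ when $\sigma=-1$ (Appendix 1 and 2).

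**Theorem 2.**

*(i) Let $b^2+2\sigma a^2<0$. There are $\delta,C>0$ such that $D(0)\le\delta$ implies*

$$D(t)+\|\rho(t)\|_\infty\le CD(0)\qquad\text{for all }t\ge0.$$

*(ii) Let $b^2+2\sigma a^2>0$. There is $c>0$ such that, for every $\delta>0$ and every sufficiently large $\tau$, some solution on $[0,\tau]$ satisfies*

$$\|u(0)\|_{H^s}<\delta,\qquad I(\tau)\ge c\,\delta^2\ln\tau.$$

*(iii) Let $b^2+2\sigma a^2>0$, and let $\Gamma\ge1$ be continuous on $[0,\infty)$ with $\Gamma(t)=o(\ln t)$ as $t\to\infty$. The data for which $\sup_{0\le t<T_*}I(t)/\Gamma(t)=\infty$ form a dense $G_\delta$ subset of $H^s$.*

*Proof of (i).* We have $\|\rho\|_\infty^2\le\|\rho\|\|\rho_x\|\le\|v\|_\infty D^2$, so $\|\rho\|_\infty\le2D$ when $D\le1$. As long as $v$ has no zeros, the functional

$$\mathcal H_0=\int\left(|v_x|^2+2b\rho k-2g\rho^2\right)dx\tag{11}$$

is conserved (Appendix 2).

Here $g=-a^2$ and $b^2<2a^2$. Choose $\delta_1\in(0,1/4)$ with $b^2<2a^2(1-2\delta_1)$. While $D\le\delta_1$, we have $|k|\le|v_x|/\sqrt{1-2\delta_1}$. The integrand of (11) then lies between two positive multiples of $|v_x|^2+\rho^2$, so $D(t)\le CD(0)$. If $CD(0)<\delta_1$, continuity extends this bound to all times. ∎

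Part (i) excludes superregular growth for every solution in its range. Parts (ii) and (iii) are proved in the next two subsections.

### B. Relation between resonant growth rate and group velocity difference

Assume $\kappa^2>0$ and $n_0(0)>0$. This means either $\sigma=-1$ with $b^2>2a^2$, or $\sigma=1$ with $4b^2<a^2$. In both cases $\beta_1\beta_2\neq0$ and $\Delta V_g=|V_1-V_2|>0$. The linearized flow is uniformly bounded in the norm $\|r\|_{H^1}+\|k\|$ (Appendix 3), so the growth found here is a nonlinear effect.

Take a real $f\in C_c^\infty$ with $\int f^2=1$, and the localized periodic datum

$$v(x,0)=\exp\left\{2\epsilon f(\epsilon x)\left[b\cos\kappa x+i\,\frac{2g-b^2}{\kappa}\sin\kappa x\right]\right\}.\tag{12}$$

**Proposition.** *There is $\mu>0$ such that, with $\epsilon=\mu\tau^{-1}\ln\tau$ and $\tau\to\infty$, this solution exists on $[0,\tau]$ and*

$$I(\tau)=(1+o(1))\,\frac{32a^4\beta_1^2}{\kappa^2}\,\epsilon^2\,\Delta V_g\,\tau.\tag{13}$$

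*Proof.* Put $X=\epsilon x$, $T=\epsilon t$ and $E=e^{i\kappa(x-V_pt)}$. We use the standard two-scale ansatz

$$\tilde{\mathbf w}=\epsilon\sum_{j=1}^2A_j(X,T)\mathbf e_jE^j+\epsilon^2\sum_{j=1}^4\mathbf W_j(X,T)E^j+\text{c.c.}$$

It satisfies Eq. (4) at order $\epsilon$. At order $\epsilon^2$ there is no zeroth harmonic. Indeed, the only term of (6) that is not an $x$-derivative is $-6br_xk$, and its mean vanishes because the $\mathbf e_j$ are real. By Eq. (7), the third and fourth harmonics can be cancelled by $\mathbf W_3$ and $\mathbf W_4$.

The first and second harmonics of (6) are $A_2A_1^*\mathbf N_1$ and $A_1^2\mathbf N_2$, where substitution gives

$$\mathbf N_1=24i\kappa gb\begin{pmatrix}1\\b\end{pmatrix},\qquad\mathbf N_2=6i\kappa g\begin{pmatrix}3b^2-2g\\2b(b^2-2g)\end{pmatrix}.$$

Their projections on the resonant modes are

$$\mathbf l_1\mathbf N_1=0,\qquad\mathbf l_2\mathbf N_2=12i\kappa^3g(2b^2-g).$$

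The first identity says that the second harmonic does not act back on the first. Using Eq. (8), the solvability conditions for $\mathbf W_1$ and $\mathbf W_2$ become

$$(\partial_T+V_1\partial_X)A_1=0,\qquad(\partial_T+V_2\partial_X)A_2=-\frac{2ig\beta_1}{\kappa}(V_1-V_2)A_1^2.$$

The solution that matches (12) is

$$A_1=f(X-V_1T),\qquad A_2=-\frac{2ig\beta_1}{\kappa}\int_{X-V_1T}^{X-V_2T}f(Y)^2\,dY.\tag{14}$$

We can take the $\mathbf W_j$ to be polynomials without constant term in the $A_j$, their conjugates and their derivatives. All envelopes and their derivatives are then bounded uniformly in $T$, and they are supported in an $X$-interval of length $C(1+T)$.

Let $\|\mathbf w\|_*^2=\|r\|_{H^1}^2+\|k\|^2$, and let $\mathcal R=\tilde{\mathbf w}_t-\mathcal X(\tilde{\mathbf w})$ be the residual. We obtain

$$\|\partial_x^m\tilde{\mathbf w}\|_\infty\le C_m\epsilon,\qquad\|\tilde{\mathbf w}\|_*^2\le C\epsilon(1+T),\qquad\|\mathcal R\|_*^2\le C\epsilon^5(1+T).\tag{15}$$

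The error $Z=\mathbf w-\tilde{\mathbf w}$ satisfies $\|Z(0)\|_*\le C\epsilon^{3/2}$. Appendix 3 proves that, for suitable $\mu$, the solution exists on $[0,\tau]$ with $\|Z\|_*\le\epsilon$ throughout.

At $t=\tau$ we have $T=\mu\ln\tau\to\infty$. By Eq. (14), there is an $x$-interval of length $\Delta V_g\tau+O(1/\epsilon)$ on which $A_1=0$ and $A_2$ is constant, with $|A_2|=2a^2|\beta_1|/\kappa$. The rest of the support has length $O(1/\epsilon)$. Hence

$$\|\tilde r(\tau)\|^2=(1+o(1))\,8a^4\beta_1^2\kappa^{-2}\epsilon^2\Delta V_g\tau.$$

The error $\|Z\|_*^2\le\epsilon^2$ is negligible, and $\rho=e^{2r}-1=2r(1+o(1))$ uniformly. This proves (13). ∎

Equation (13) is a zero-gain counterpart of the relation between gain and group-velocity difference in Refs. [2,5]. The packet leaves a wake of constant height whose length grows at the rate $\Delta V_g$.

### C. Excitation from arbitrarily small data

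We first show that, whenever $\kappa^2>0$, each large $\tau$ admits a nonzero solution with

$$I(\tau)\ge c_0\ln\tau\,\|u(0)\|_{H^s}^2,\qquad\|u(0)\|_{H^s}\to0\quad\text{as }\tau\to\infty.\tag{16}$$

If $n_0(0)>0$, this follows from (13), since datum (12) has $\|u(0)\|_{H^s}^2\le C\epsilon$.

Otherwise $\sigma=1$ and $4b^2\ge a^2$. Let $u_L$ solve the linearized equation with real initial data. By Eq. (5), the Fourier transform of $\mathrm{Re}\,u_L$ is multiplied in time $\tau$ by a factor of modulus

$$\left|\cos(3\omega\beta\tau)-ig\beta^{-1}\sin(3\omega\beta\tau)\right|,\qquad\beta=\sqrt{n_0(\omega)}.$$

For $4b^2>a^2$, this grows exponentially at any fixed small $\omega\neq0$. For $4b^2=a^2$, we have $\beta=|b\omega|$, and the choice $3|b|\omega^2\tau=\pi/2$ makes its square a positive multiple of $\tau$.

Concentrating the Fourier transform of $u_L(0)$ near $\pm\omega$ gives $\|\mathrm{Re}\,u_L(\tau)\|^2\ge c\tau\|u_L(0)\|_{H^s}^2$ in both cases. The function $\eta u_L$ solves the nonlinear equation up to $O(\eta^2)$. Estimate (A2) therefore gives (16) once $\eta$ is small enough, depending on $\tau$.

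*Proof of (ii).* Take

$$N=\left\lfloor\frac{\delta^2}{2\|u(0)\|_{H^s}^2}\right\rfloor$$

translates of the datum in (16) and add them. Let their separations tend to infinity with $N$ and $\tau$ fixed. By the superposition property of Appendix 1, the solution eventually exists on $[0,\tau]$. Its squared initial norm tends to at most $\delta^2/2$. Its value of $I(\tau)$ tends to $N$ times that of one copy, which is at least $\frac14c_0\delta^2\ln\tau$ for large $\tau$. This proves (ii) with $c=c_0/8$. ∎

*Proof of (iii).* For $L\in\mathbb N$, let $\mathcal O_L$ be the set of data with $I(t)>L\Gamma(t)$ for some $t<T_*$. It is open by continuous dependence.

A datum outside $\mathcal O_L$ has $I$ bounded on bounded time intervals, so its solution is global (Appendix 2). Given $\delta>0$, choose a large $\tau$ with $c\delta^2\ln\tau>L\Gamma(\tau)$, and add a distant translate of the datum from (ii). By superposition, the sum lies in $\mathcal O_L$, and it is within $\delta$ of the original datum. Thus $\mathcal O_L$ is dense. The set in (iii) is $\bigcap_L\mathcal O_L$, and Baire's theorem applies. ∎

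## VI. Conclusion

The nonlinear stability of an SS plane wave under localized perturbations is decided by the sign of $b^2+2\sigma a^2$. When it is negative, a conserved energy keeps every small perturbation small. When it is positive, generic perturbations grow without bound, even where the MI gain is zero. The same threshold appears on both sides for a simple reason: the quadratic part of the energy (11) vanishes on the mode $\mathbf e_2$ at wavenumber $2\kappa$, so the wake costs no energy at that order.

The growth proved here is in the $L^2$ norm of the intensity. We do not claim that the peak height becomes large at zero gain, or that the logarithmic rate is optimal. The single borderline background $\sigma=-1$, $b^2=2a^2$ remains undecided.

## Appendix

### 1. Cauchy problem and superposition

The perturbation satisfies

$$u_t+\mathcal Lu+\mathcal A(u)u_x+6igb\rho v=0,\tag{A1}$$

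where

$$\mathcal L=\partial_x^3+3ib\partial_x^2-3b^2\partial_x,\qquad\mathcal A(u)y=6g\left(|v|^2y+\mathrm{Re}(v^*y)\,v\right).$$

The operator $\mathcal L$ is skew-adjoint with constant coefficients, and $\mathcal A(u)$ is symmetric on $\mathbb C=\mathbb R^2$. The standard energy theory for symmetric quasilinear systems [15] therefore applies. It gives a unique maximal solution in $C([0,T_*);H^s)$. For $\tau<T_*$, nearby data have solutions on $[0,\tau]$ that depend continuously on the data. The estimate $\frac{d}{dt}\|u\|_{H^s}\le C(\|u\|_{W^{1,\infty}})\|u\|_{H^s}$ shows that $T_*<\infty$ forces $\|u\|_{H^2}$ to be unbounded.

Suppose $\tilde u\in C([0,\tau];H^s)$ solves (A1) with residual $R$, and let $u(0)=\tilde u(0)$. For $y=u-\tilde u$, the expression $y_t+\mathcal Ly+\mathcal A(u)y_x$ has $H^2$ norm at most $C\|y\|_{H^2}+\|R\|_{H^2}$ while $\|y\|_{H^2}\le1$. We apply the $H^2$ energy estimate and Gronwall's inequality. For small $R$, the solution $u$ exists on $[0,\tau]$ and

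$$\sup_{[0,\tau]}\|u-\tilde u\|_{H^2}\le C\sup_{[0,\tau]}\|R\|_{H^2}.\tag{A2}$$

Here $C$ and the required smallness depend only on $a$, $b$, $\tau$ and $\sup\|\tilde u\|_{H^3}$.

Now let $\tilde u$ be a finite sum of translates of solutions on $[0,\tau]$. Every term of $R$ contains factors from two different summands, and each trajectory is compact in $H^3$. Hence $\sup\|R\|_{H^2}\to0$ as the separations tend to infinity. By (A2), the exact solution eventually exists on $[0,\tau]$. Both $I(\tau)$ and $\|u(0)\|_{H^s}^2$ tend to the sums of their values for the summands. This is the superposition property.

### 2. Conservation laws and continuation

Equation (1) has the conserved densities

$$|q|^2,\qquad|q_x|^2-2\sigma|q|^4,\qquad|q_{xx}|^2-8\sigma|q|^2|q_x|^2-3\sigma\left[(|q|^2)_x\right]^2+8|q|^6.$$

For $\sigma=1$ see Ref. [12]. The conservation laws are polynomial identities, so the case $\sigma=-1$ follows on replacing $q^*$ by $-q^*$.

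Put $J=\mathrm{Im}(v^*v_x)=\mathrm{Im}\,u_x+\mathrm{Im}(u^*u_x)$. After division by $a^2$, the second density is $|v_x|^2+2bJ+b^2|v|^2-2g|v|^4$. Up to a multiple of $\rho_{xx}$, the third is

$$|v_{xx}+2ibv_x|^2+P_0(\rho)+P_1(\rho)J+O(|v_x|^2),$$

with polynomials $P_0,P_1$. We remove the constant and linear parts by subtracting multiples of the conserved densities $1$, $\rho$ and $\mathrm{Im}\,u_x$. With $\mathcal P=\int\mathrm{Im}(u^*u_x)\,dx$, this gives the conserved integrals

$$\mathcal H=\|v_x\|^2+2b\mathcal P-2gI,\qquad\mathcal F=\|v_{xx}+2ibv_x\|^2+P_1(0)\mathcal P+O(D^2).$$

The implied constant depends only on $a$, $b$ and $\|v\|_\infty$. Conservation holds for smooth solutions because the fluxes have equal limits at $\pm\infty$. It extends to $H^s$ by continuous dependence.

Equation (A1) also gives

$$\frac{d}{dt}\|u\|^2=6g\int\rho\,(\mathrm{Re}\,u_x-2b\,\mathrm{Im}\,u)\,dx\le C(D^2+\|u\|^2).$$

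Suppose that $g<0$ or that $I$ is bounded. Conservation of $\mathcal H$ and $|\mathcal P|\le\|u\|\|u_x\|$ give $D^2\le C(1+\|u\|^2)$. Gronwall's inequality then bounds $\|u\|_{H^1}$ on bounded time intervals, and $\mathcal F$ bounds $\|u\|_{H^2}$. Thus defocusing solutions are global, and for either sign $T_*<\infty$ forces $I$ to be unbounded.

While $v$ has no zeros, $J=(1+\rho)k$. The difference $\mathcal P-\int\rho k\,dx$ is then $2\pi$ times the winding number of $v$, and so is constant in time. We may therefore replace $\mathcal P$ by $\int\rho k\,dx$ in both integrals. For $\mathcal H$ this gives (11). For $\mathcal F$ it gives

$$\|v_{xx}(t)\|\le C\left(\|v_{xx}(0)\|+D(0)+D(t)\right)\qquad\text{if }D\le\tfrac14\text{ on }[0,t].\tag{A3}$$

### 3. Error estimate

We combine the relative energy method of Dafermos [16] with a low-frequency correction. Work on the maximal subinterval $[0,t_1)$ of $[0,\tau]$ on which the solution exists, has no zeros, and satisfies $\|Z\|_*\le\epsilon$.

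On this interval, (15) gives $\|\mathbf w\|_*=o(1)$ as $\tau\to\infty$, and hence $D=o(1)$. By (A3) and Sobolev embedding, $r$, $r_x$ and $k$ are uniformly $o(1)$. The solution can therefore neither vanish nor cease to exist at $t_1$. It remains to improve the bound on $Z=(Z_1,Z_2)^T$.

Regard $\mathcal H_0$ as a functional of $\mathbf w$, using $|v_x|^2=e^{2r}(r_x^2+k^2)$ and $\rho=e^{2r}-1$. With $\widehat Z$ the Fourier transform, define

$$\mathcal E_1=\mathcal H_0(\mathbf w)-\mathcal H_0(\tilde{\mathbf w})-\mathcal H_0'(\tilde{\mathbf w})Z,\qquad\mathcal E_2=\int_{|\omega|\le\Omega}\left(n_0|\widehat Z|^2+|\mathbf B\widehat Z|^2\right)d\omega.$$

*Coercivity.* Taylor's formula gives

$$\mathcal E_1=\int\left(Z_{1,x}^2+Z_2^2+4bZ_1Z_2-8gZ_1^2\right)dx+o(1)\|Z\|_*^2.$$

Fix $\Omega$ so large that the symbol of this quadratic form is at least half that of $\|\cdot\|_*^2$ for $|\omega|\ge\Omega$. Since $n_0(\omega)\ge n_0(0)>0$, a large fixed $\Lambda$ makes $\mathcal E=\mathcal E_1+\Lambda\mathcal E_2$ comparable to $\|Z\|_*^2$.

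*Derivative of $\mathcal E_1$.* The local conservation law gives $\mathcal H_0'(\mathbf y)\mathcal X(\mathbf y)=0$ for every $\mathbf y\in H^\infty$. Differentiating this identity at $\tilde{\mathbf w}$ in the direction $Z$ yields

$$\mathcal H_0''(\tilde{\mathbf w})[\mathcal X(\tilde{\mathbf w}),Z]=-\mathcal H_0'(\tilde{\mathbf w})\mathcal X'(\tilde{\mathbf w})Z.$$

Consequently,

$$\dot{\mathcal E}_1=-\mathcal H_0'(\tilde{\mathbf w})\left[\mathcal X(\mathbf w)-\mathcal X(\tilde{\mathbf w})-\mathcal X'(\tilde{\mathbf w})Z\right]-\mathcal H_0''(\tilde{\mathbf w})[\mathcal R,Z].$$

Insert Eq. (4) and move each $\partial_x^m$ onto the variational derivative $\mathcal H_0'(\tilde{\mathbf w})$. By (15), this function and its derivatives are uniformly $O(\epsilon)$. The Taylor remainders of the $F_m$ have $L^1$ norm $O(\|Z\|_*^2)$. No derivative of $Z$ is lost, and

$$|\dot{\mathcal E}_1|\le C\epsilon\|Z\|_*^2+C\|\mathcal R\|_*\|Z\|_*.\tag{A4}$$

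*Derivative of $\mathcal E_2$.* The real matrix $(n_0\mathbf I+\mathbf B^T\mathbf B)\mathbf B=n_0(\mathbf B+\mathbf B^T)$ is symmetric, so the linear flow conserves $\mathcal E_2$. It also conserves the quadratic part of $\mathcal H_0$. Together with coercivity, this proves the linear boundedness stated in Sec. V.B.

The nonlinear parts of $F_m$, evaluated at $\mathbf w$ and at $\tilde{\mathbf w}$, differ by a term of $L^2$ norm $O(\epsilon\|Z\|_*)$ plus a term of $L^1$ norm $O(\|Z\|_*^2)$. On $|\omega|\le\Omega$ the factors $(i\omega)^m$ are bounded, and the Fourier transform maps both $L^1$ and $L^2$ boundedly into $L^2(-\Omega,\Omega)$. Since $\|Z\|_*\le\epsilon$, the bound (A4) also holds for $\dot{\mathcal E}_2$.

*Closing the estimate.* Gronwall's inequality and (15) now give

$$\|Z(t)\|_*\le C\epsilon^{3/2}e^{C_1\epsilon t},$$

where $C$ and $C_1>0$ are independent of $\mu$ and of all sufficiently large $\tau$. Take $\mu=1/(4C_1)$. For $t\le\tau$, the right-hand side is at most $C\epsilon^{3/2}\tau^{1/4}=o(\epsilon)$. This improves the assumed bound, so $t_1=\tau$ and $\|Z\|_*\le\epsilon$ on $[0,\tau]$. ∎

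## References

[1] V. E. Zakharov and A. A. Gelash, Phys. Rev. Lett. **111**, 054101 (2013); A. A. Gelash and V. E. Zakharov, Nonlinearity **27**, R1 (2014).

[2] C. Liu, Z.-Y. Yang, and W.-L. Yang, Chaos **28**, 083110 (2018).

[3] A. Gelash and A. Raskovalov, *Vector breathers in the Manakov system*, arXiv:2211.07014.

[4] C. Liu, S.-C. Chen, and N. Akhmediev, Phys. Rev. Lett. **132**, 027201 (2024).

[5] T. Lin, H. Dong, and Y. Zhang, *Superregular breathers in the Sasa–Satsuma equation: Spectral conditions and modulation instability*, arXiv:2611.17977.

[6] T. Lin, H. Dong, and Y. Zhang, *Modulation-instability-guided numerical excitation of vector Akhmediev and superregular breathers in the coupled Sasa–Satsuma system*, arXiv:2612.12754.

[7] H.-Q. Sun and Z.-N. Zhu, *Darboux transformation and soliton solutions of the generalized Sasa–Satsuma equation*, arXiv:2212.01646.

[8] B. Yang and J. Yang, *Partial-rogue waves that come from nowhere but leave with a trace in the Sasa–Satsuma equation*, arXiv:2210.03414.

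[9] W.-R. Sun, C. Liu, L. Wang, and F. Baronio, *Exact vector Akhmediev breathers dominated by a linearly stable frequency*, arXiv:2607.10954.

[10] P. G. Kevrekidis, D. E. Pelinovsky, and A. Saxena, Phys. Rev. Lett. **114**, 214101 (2015).

[11] C. Muñoz, *Instability in nonlinear Schrödinger breathers*, arXiv:1608.08169.

[12] M. A. Alejo, L. Fanelli, and C. Muñoz, *Stability and instability of breathers in the U(1) Sasa–Satsuma and nonlinear Schrödinger models*, arXiv:1901.10381.

[13] N. Sasa and J. Satsuma, J. Phys. Soc. Jpn. **60**, 409 (1991).

[14] J. J. C. Nimmo and H. Yilmaz, J. Phys. A **48**, 425202 (2015); L. Ling, Discrete Contin. Dyn. Syst. Ser. S **9**, 1975 (2016).

[15] T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. **448**, 25 (1975).

[16] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).
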